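\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{wasysym,stmaryrd,xspace}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\spoiler}{\textsc{Spoiler}\xspace}
\newcommand{\duplicator}{\textsc{Duplicator}\xspace}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\taus}{\twoheadrightarrow}
\newcommand{\taup}{\twoheadrightarrow^{+}}
\newcommand{\sconf}[1]{[\,#1\,]}
\newcommand{\dconf}[1]{\langle\,#1\,\rangle}
\newcommand{\sad}{\text{\frownie}}
\newcommand{\glad}{\text{\smiley}}
\newcommand{\R}{\mathrel{R}}
\newcommand{\rP}{\mathrel{P}}
\newcommand{\bis}{\leftrightarroweq_{(x,y)}}
\newcommand{\bised}{\leftrightarroweq_{(x,y)}^{ed}}
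\newcommand{\game}{\equiv_{E(x,y)}}
\newcommand{\gameed}{\equiv_{E(x,y)}^{ed}}

\title{A Short Correctness Proof for Generic Bisimulation Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Frutos Escrig, Keiren and Willemse characterised branching, $\eta$-, delay
and weak bisimilarity by one parameterised game, in which \spoiler and
\duplicator move a single transition at a time. We give a short, self-contained
proof of this characterisation for arbitrary labelled transition systems.
Soundness and completeness both rest on one lemma, which turns a possibly
non-symmetric relation into a bisimulation whose matching paths \duplicator can
follow step by step. The same lemma and the same strategy also yield the
characterisation of the four equivalences with explicit divergence.
\end{abstract}

\section{Introduction}\label{sec:intro}

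A behavioural equivalence that abstracts from internal activity allows one
transition to be matched by a whole path. Branching, $\eta$-, delay and weak
bisimilarity differ only in what they demand of the states on that
path~\cite{GW96}. De Frutos Escrig, Keiren and Willemse~\cite{FKW17} captured all
four by a \emph{generic bisimulation game}, in which \duplicator builds her
matching path one transition at a time and \spoiler may interrupt her after every
step.

These interruptions complicate both halves of a correctness proof. For
completeness, \duplicator has to survive in states halfway along a matching path,
about which a bisimulation says nothing. For soundness, a bisimulation has to be
read off from configurations with a pending challenge, in which \spoiler may lack
one of his usual moves. The proof in~\cite{FKW17} treats the two problems
separately. It meets the first with a stuttering lemma, a second definition of
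bisimilarity and an invariant on configurations, and the second with a comparison
of configurations and an analysis of indexed plays. We show that a single
construction on relations solves both.

\subsection*{Contributions}
We introduce \emph{directed} bisimulations, which need not be symmetric. Every
generic bisimulation is one, and so is the relation `\duplicator can meet every
challenge from $s$, starting at $t$'. Lemma~\ref{lem:closure} closes any directed
bisimulation to a generic bisimulation that also relates the intermediate states
that matter. Applied to the first example it gives completeness, and applied to
the second it gives soundness.
\begin{quote}
\emph{Contribution 1.} We prove the main theorem of~\cite{FKW17} (Theorem~5.2
there, Theorem~\ref{thm:main} here) from the definitions, in three short lemmata.
\end{quote}
The proof makes no finiteness assumption and yields positional strategies. It
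uses neither transitivity of bisimilarity nor determinacy of games, and it quotes
no stuttering lemma. It also avoids Proposition~5.8 of~\cite{FKW17}, which does
not hold in the generality in which it is stated (Remark~\ref{rem:pending}).

For explicit divergence, the original proof adds a second stuttering lemma, uses
transitivity, and revises \duplicator's strategy. None of this is needed here.
\begin{quote}
\emph{Contribution 2.} With the same strategy, we prove the characterisation of
the four equivalences with explicit divergence (Theorem~6.10 of~\cite{FKW17},
Theorem~\ref{thm:div} here).
\end{quote}

\subsection*{Related work}
Bisimulation games go back to Stirling~\cite{Sti99}. The generic game extends the
branching bisimulation game of~\cite{FKW16}, and we know of no proof of its
correctness other than that of~\cite{FKW17}. We keep two ideas from that proof:
\duplicator follows shortest paths, and her strategy is probed by a \spoiler who
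sticks to his challenge.

The relational ingredients have precedents too. Geuvers and Golov~\cite{GG25}
introduced directed strong and branching bisimulations in order to characterise
inclusion of positive modal theories. Definition~\ref{def:directed} is a
parameterised, single-step variant of their notion. The relation $\approx$ of
Section~\ref{sec:directed} is a variant of the stuttering closure of van
Glabbeek, Luttik and Tr\v{c}ka~\cite{GLT09}, and is close to the X-property of De
Nicola, Montanari and Vaandrager~\cite{DMV90}. Our degenerate paths are those of
semi-branching bisimulation~\cite{GW96,Bas96}. What we add is the observation
that the game hands us a directed bisimulation for free, so that one closure
argument serves both directions.

Other work concerns different games. Yin et al.~\cite{Yin14} let \duplicator play
an entire path in one move. Rot, Junges and Beohar~\cite{RJB24} relate that game
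to apartness on finite systems, and leave single-step games open. Bisping and
Jansen~\cite{BJ24} cover a spectrum of weak equivalences by an energy game played
on sets of states.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} recalls generic bisimulations, and
Section~\ref{sec:directed} proves the closure lemma. Section~\ref{sec:games}
recalls the game and proves it complete and sound. Section~\ref{sec:div} adds
divergences, and Section~\ref{sec:closing} concludes.

\section{Preliminaries}\label{sec:prelim}

We fix a labelled transition system $\langle S,A,\to\rangle$, where
${\to}\subseteq S\times A\times S$ and $\tau\in A$ is the internal action. The
sets $S$ and $A$ are arbitrary. We write $\taus$ for a path of zero or more
$\tau$-steps and $\taup$ for a path of one or more. In a path
$t\taus t_1\step{a}t_2\taus t'$ we call $t\taus t_1$ the \emph{first segment} and
$t_2\taus t'$ the \emph{last segment}. We also fix parameters $x,y\in\{o,b\}$.

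\begin{defi}[{\cite[Definition 4.5]{FKW17}}]\label{def:generic}
A symmetric relation $R\subseteq S\times S$ is an \emph{$(x,y)$-generic
bisimulation} if, whenever $s\R t$ and $s\step{a}s'$, either
\begin{itemize}
\item $a=\tau$ and $s'\R t$, or
\item there is a path $t\taus t_1\step{a}t_2\taus t'$ with $s'\R t'$, such that
  $s\R t_1$ if $x=b$, and $s'\R t_2$ if $y=b$.
\end{itemize}
We write $s\bis t$ if some such $R$ relates $s$ and $t$.
\end{defi}

The choices $(b,b)$, $(b,o)$, $(o,b)$ and $(o,o)$ give branching, $\eta$-, delay
and weak bisimilarity, respectively. (For $y=b$ the last segment can always be
dropped, which gives the customary definitions.)

\section{Directed Bisimulations and Their Closure}\label{sec:directed}

We weaken Definition~\ref{def:generic} by giving up symmetry. Note that
conditions (P2) and (P3) below point in opposite directions.

\begin{defi}\label{def:directed}
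A relation $P\subseteq S\times S$ is a \emph{directed bisimulation} if, whenever
$s\rP t$ and $s\step{a}s'$, there is a path $t\taus t_1\step{a}t_2\taus t'$, or
$a=\tau$ and there is a \emph{degenerate} path $t\taus t_1=t_2=t'$, such that
\begin{itemize}
\item[(P1)] $s'\rP t'$ and $t'\rP s'$;
\item[(P2)] $s\rP t_1$ if $x=b$;
\item[(P3)] $t_2\rP s'$ if $y=b$.
\end{itemize}
\end{defi}

Every $(x,y)$-generic bisimulation is a directed bisimulation, with the empty
degenerate path accounting for its first clause. Given a directed bisimulation
$P$, we define its \emph{closure} $\approx$ by
\[
  s\preceq t \iff s\rP t_0 \text{ for some } t_0 \text{ with } t\taus t_0,
  \qquad\qquad
  s\approx t \iff s\preceq t \text{ and } t\preceq s .
\]
The closure is symmetric and contains $P\cap P^{-1}$. Applying (P1) to one
$\tau$-step at a time gives
\begin{equation}\label{eq:mono}
  s\preceq t \text{ and } s\taus s' \quad\text{imply}\quad s'\preceq t .
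\end{equation}
The following paths are the ones that \duplicator will be able to follow.

\begin{defi}\label{def:reply}
A \emph{reply} from $t$ to a transition $s\step{a}s'$ is a path
$t\taus t_1\step{a}t_2\taus t'$ with $s'\approx t'$, such that
\begin{itemize}
\item if $x=b$, then $s\approx u$ for every state $u$ on the first segment;
\item if $y=b$, then the last segment is empty.
\end{itemize}
\end{defi}

\begin{lem}[Closure]\label{lem:closure}
Let $P$ be a directed bisimulation, and let $s\approx t$ and $s\step{a}s'$.
\begin{enumerate}
\item[(i)] Either there is a reply from $t$ to $s\step{a}s'$, or $a=\tau$ and
  $s'\approx t$.
\item[(ii)] There is a reply whenever $s\rP t_0$ for some $t_0$ with
  $t\taup t_0$.
\end{enumerate}
In particular, $\approx$ is an $(x,y)$-generic bisimulation.
\end{lem}

\begin{proof}
Choose a path $t\taus t_0$ with $s\rP t_0$, non-empty if possible, and extend it
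by the path that Definition~\ref{def:directed} provides from $t_0$. This gives a
path from $t$, possibly degenerate, whose states $t_1,t_2,t'$ satisfy (P1)--(P3).
By (P1), $s'\approx t'$.

If $x=b$, let $u$ lie on the first segment. Then $s\preceq u$ by (P2), and
$u\preceq s$ by $t\preceq s$ and~\eqref{eq:mono}. So $s\approx u$. If $y=b$, then
$s'\preceq t_2$ by (P1) and $t_2\preceq s'$ by (P3). So $s'\approx t_2$, and we
cut the path off at $t_2$.

A non-degenerate path is now a reply. So is a non-empty degenerate path, once we
read its final $\tau$-step as the $a$-step. If the path is empty, then $a=\tau$
and $s'\approx t'=t$, and the hypothesis of (ii) fails. This proves (i) and (ii).
The last claim follows from (i), because a reply satisfies the second clause of
Definition~\ref{def:generic}.
\end{proof}

\begin{exa}
Take the transitions $s\step{a}p$, $s\step{\tau}w\step{a}p$ and
$t\step{\tau}u\step{\tau}v\step{a}p$, with $a\neq\tau$. The least symmetric
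relation $P$ containing $(s,t)$, $(s,v)$, $(w,u)$, $(w,v)$ and $(p,p)$ is a
branching bisimulation. To match $s\step{a}p$ from $t$ one has to pass through
$u$, which $P$ does not relate to $s$. The closure does: $s\preceq u$ is
witnessed by $v$, and $u\preceq s$ by $w$.
\end{exa}

\section{Generic Bisimulation Games}\label{sec:games}

\subsection{The Game}

Let $E(x,y)\subseteq\{\sad,\glad\}$ contain the \emph{face} $\sad$ iff $x=o$, and
the face $\glad$ iff $y=o$.

\begin{defi}[{\cite[Definition 5.1]{FKW17}}]\label{def:game}
The \emph{generic bisimulation game} has configurations $\sconf{(s,t),c,m,r}$,
owned by \spoiler, and $\dconf{(s,t),c,m,r}$, owned by \duplicator. They consist
of a \emph{position} $(s,t)\in S\times S$, a \emph{challenge}
$c\in(A\times S)\cup\{\dagger\}$, a \emph{partial match}
$m\in(S\times\{\sad,\glad\})\cup\{\dagger\}$ and a \emph{reward}
$r\in\{*,\checkmark\}$. From $\sconf{(s,t),c,m,r}$, \spoiler may move to
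\[
\begin{array}{l@{\quad}l@{\qquad}l}
\text{S1}  & \dconf{(s,t),c,m,*}
           & \text{if } c\neq\dagger;\\
\text{S2a} & \dconf{(s,t),(a,s'),(t,\sad),*}
           & \text{if } s\step{a}s' \text{ and } c=\dagger;\\
\text{S2b} & \dconf{(s,t),(a,s'),(t,\sad),\checkmark}
           & \text{if } s\step{a}s' \text{ and } c\neq(a,s');\\
\text{S3}  & \dconf{(t,s),(a,t'),(s,\sad),\checkmark}
           & \text{if } t\step{a}t'.
\end{array}
\]
From $\dconf{(u,v),(a,u'),(\bar v,f),r}$, \duplicator may move to
\[
\begin{array}{l@{\quad}l@{\qquad}l}
\text{D1}  & \sconf{(u',\bar v),\dagger,\dagger,\checkmark}
           & \text{if } a=\tau;\\
\text{D2a} & \sconf{(u',v'),(a,u'),(v',\glad),*}
           & \text{if } \bar v\step{a}v' \text{ and } f=\sad;\\
\text{D2b} & \sconf{(u',v'),\dagger,\dagger,\checkmark}
           & \text{if } \bar v\step{a}v' \text{ and } f=\sad;\\
\text{D2c} & \sconf{(u,v),(a,u'),(v',\glad),*}
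           & \text{if } \bar v\step{a}v',\ f=\sad \text{ and } \glad\in E(x,y);\\
\text{D3a} & \sconf{(u,v'),(a,u'),(v',f),*}
           & \text{if } \bar v\step{\tau}v';\\
\text{D3b} & \sconf{(u',v'),\dagger,\dagger,\checkmark}
           & \text{if } \bar v\step{\tau}v' \text{ and } f=\glad;\\
\text{D3c} & \sconf{(u,v),(a,u'),(v',f),*}
           & \text{if } \bar v\step{\tau}v' \text{ and } f\in E(x,y).
\end{array}
\]
\duplicator wins the finite plays in which \spoiler is stuck and the infinite
plays with infinitely many $\checkmark$ rewards, and loses all others. She wins a
configuration if she has a strategy that wins every play from it. We write
$s\game t$ if she wins $\sconf{(s,t),\dagger,\dagger,*}$.
\end{defi}

We say that \spoiler \emph{passes} when he uses S1. Each of his other moves leads
to an \emph{opening}, that is, a configuration $\dconf{(s,t),(a,s'),(t,\sad),r}$
with $s\step{a}s'$. The state in the partial match is the \emph{pebble}, and
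rules D1, D2b and D3b \emph{close} the challenge.

Strategies may depend on the history of the play. The winning condition ignores
finite prefixes, and no rule inspects the reward. Hence \duplicator wins every
configuration that can be reached while she follows a winning strategy, and
whether she wins a configuration does not depend on its reward.

\begin{thm}\label{thm:main}
For all $x,y\in\{o,b\}$ and $s,t\in S$, we have $s\bis t$ iff $s\game t$. In that
case \duplicator has a positional winning strategy.
\end{thm}

By the last sentence, the theorem also holds if only positional strategies are
admitted.

\subsection{Soundness and Completeness}

\begin{lem}[Completeness]\label{lem:complete}
Let $\approx$ be the closure of a directed bisimulation. If $s\approx t$, then
\duplicator wins $\sconf{(s,t),\dagger,\dagger,*}$ with a positional strategy.
\end{lem}

\begin{proof}
A \emph{plan} for a configuration of \duplicator is a finite sequence of moves
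from it in which \spoiler only passes, all positions lie in $\approx$, and the
last move is D2b or D3b.

An opening at a position $u\approx v$ has a plan whenever there is a reply from
$v$ to its challenge. Indeed, \duplicator walks the first segment of the reply by
D3a if $x=b$, and by D3c if $x=o$. If the last segment is empty, she ends with
D2b. Otherwise $y=o$, so she can take the $a$-step by D2c and walk the last
segment by D3c, using D3b for its final step. By Definition~\ref{def:reply}, all
positions visited lie in $\approx$.

\duplicator's strategy is to make the first move of a shortest plan if there is a
plan, and to use D1 otherwise. We show by induction along a play from
$\sconf{(s,t),\dagger,\dagger,*}$ that all positions lie in $\approx$, and that
each of her configurations either has a plan or is an opening
$\dconf{(u,v),(\tau,u'),(v,\sad),r}$ with $u'\approx v$. In both cases her move
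is legal and leads to a position in $\approx$. If \spoiler then passes, her move
did not close the challenge. It therefore began a shortest plan, and the
remainder is a strictly shorter plan for the new configuration. Any other move of
\spoiler, including his first, leads to an opening at the same or the mirrored
position, where Lemma~\ref{lem:closure}(i) and the previous paragraph apply.

So \duplicator is never stuck, and she can lose only an infinite play with a
suffix that contains no $\checkmark$. On that suffix \spoiler uses only S1 and
S2a, so he passes whenever a challenge is pending. If one of her configurations
there had a plan, the shortest plans would shrink until she earned a $\checkmark$
by D2b or D3b. Hence
\begin{equation}\label{eq:idle}
  \text{on this suffix none of her configurations has a plan, and she only uses D1.}
\end{equation}
But D1 earns a $\checkmark$, so there is no such suffix.
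\end{proof}

For soundness we let the game define a relation:
\begin{equation}\label{eq:P}
  s\rP t \iff \text{\duplicator wins } \dconf{(s,t),(a,s'),(t,\sad),*}
  \text{ for every transition } s\step{a}s'.
\end{equation}
Suppose that she wins $\sconf{(u,v),c,m,r}$, and hence all its successors. Then
\begin{itemize}
\item[(W1)] $v\rP u$, by S3;
\item[(W2)] $u\rP v$, provided that $c=\dagger$ or $m=(v,\sad)$. Here S2b reaches
  the opening of every challenge from $u$ other than $c$, and S1 reaches that of
  $c$.
\end{itemize}

\begin{lem}[Soundness]\label{lem:sound}
The relation $P$ of~\eqref{eq:P} is a directed bisimulation.
\end{lem}

\begin{proof}
Let $s\rP t$ and $s\step{a}s'$. From $\dconf{(s,t),(a,s'),(t,\sad),*}$, let
\duplicator follow a winning strategy while \spoiler passes. As long as the
challenge is pending he is not stuck and she earns no $\checkmark$, so she
eventually closes it. She then reaches some $\sconf{(s',t'),\dagger,\dagger,r}$,
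where $t'$ is the state at which the pebble ends. She wins all configurations
along the way.

Rules D2a--D2c require the face $\sad$ and remove it, so she uses them at most
once. If she does, the pebble traces a path $t\taus t_1\step{a}t_2\taus t'$. If
she does not, she must have closed by D1, so $a=\tau$ and the pebble traces a
degenerate path. We check the three conditions.
\begin{itemize}
\item[(P1)] Apply (W1) and (W2) to $\sconf{(s',t'),\dagger,\dagger,r}$.
\item[(P2)] If $x=b$, the first segment can only be walked by D3a. So either
  $t_1=t$, or the play visits $\sconf{(s,t_1),(a,s'),(t_1,\sad),*}$ and (W2)
  applies. In both cases $s\rP t_1$.
\item[(P3)] For a degenerate path this is part of (P1). Otherwise, if $y=b$, the
  $a$-step is taken by D2a or D2b. Both lead to the position $(s',t_2)$, and (W1)
  gives $t_2\rP s'$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
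An $(x,y)$-generic bisimulation relating $s$ and $t$ is a directed bisimulation
and is contained in its closure, so Lemma~\ref{lem:complete} gives $s\game t$
with a positional strategy. Conversely, let $s\game t$ and take $P$ as
in~\eqref{eq:P}. Then $t\rP s$ and $s\rP t$ by (W1) and (W2), so $s\approx t$. By
Lemmata~\ref{lem:sound} and~\ref{lem:closure}, $\approx$ is an $(x,y)$-generic
bisimulation.
\end{proof}

\begin{rem}\label{rem:pending}
The proviso in (W2) cannot be dropped, which is why we work with non-symmetric
relations. Take the transitions $u\step{a}p$, $u\step{\tau}p$ and
$p\step{\tau}p$, with $a\neq\tau$. \duplicator wins
$\sconf{(u,p),(a,p),(p,\glad),*}$, because she can answer each of \spoiler's
three moves by moving to $\sconf{(p,p),\dagger,\dagger,\checkmark}$. Yet she
loses $\sconf{(u,p),\dagger,\dagger,\checkmark}$, because $p$ never performs $a$.
For $y=o$ the former configuration is even reachable from
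$\sconf{(u,u),\dagger,\dagger,*}$, by S2a, D2c, S1 and D3a. Proposition~5.8
of~\cite{FKW17}, which states that erasing the challenge and the partial match
preserves a win for \duplicator, thus needs a restriction. As the proof above
shows, the theorem is unaffected.
\end{rem}

\section{Explicit Divergences}\label{sec:div}

A \emph{divergence} from $s_0$ is an infinite path
$s_0\step{\tau}s_1\step{\tau}\cdots$.

\begin{defi}[{\cite[Definitions 6.2 and 6.6]{FKW17}}]
An $(x,y)$-generic bisimulation $R$ has \emph{explicit divergence} if, for all
$s_0\R t$ and every divergence $s_0\step{\tau}s_1\step{\tau}\cdots$, there are
$k$ and $t'$ with $t\taup t'$ and $s_k\R t'$. We write $s\bised t$ if some such
$R$ relates $s$ and $t$.

The \emph{game with explicit divergence} is that of Definition~\ref{def:game},
except that D1 gives the reward $*$. We write $s\gameed t$ if \duplicator wins
$\sconf{(s,t),\dagger,\dagger,*}$ in this game.
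\end{defi}

The corresponding condition on a directed bisimulation $P$ is:
\begin{itemize}
\item[(P4)] for all $s_0\rP t$ and every divergence
  $s_0\step{\tau}s_1\step{\tau}\cdots$, there are $k$ and $t'$ with $t\taup t'$,
  $s_k\rP t'$ and $t'\rP s_k$.
\end{itemize}
If $P$ satisfies (P4), the same conclusion follows from $s_0\approx t$: apply
(P4) to a state $t_0$ with $t\taus t_0$ and $s_0\rP t_0$. In particular, the
closure of $P$ then has explicit divergence.

\begin{thm}\label{thm:div}
For all $x,y\in\{o,b\}$ and $s,t\in S$, we have $s\bised t$ iff $s\gameed t$. In
that case \duplicator has a positional winning strategy.
\end{thm}

\begin{proof}
\emph{Completeness.} Let $P$ be an $(x,y)$-generic bisimulation with explicit
divergence that relates $s$ and $t$. It is a directed bisimulation and, being
symmetric, satisfies (P4). Let \duplicator use the strategy of
Lemma~\ref{lem:complete}. Up to and including~\eqref{eq:idle}, the proof of that
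lemma does not use the reward of D1. So a play that she loses has an infinite
suffix on which she only uses D1, and \spoiler therefore only uses S2a. Her
configurations on it are openings $\dconf{(s_i,v),(\tau,s_{i+1}),(v,\sad),*}$
without a plan, where $v$ is fixed, $s_i\approx v$ for all $i$, and
$s_0\step{\tau}s_1\step{\tau}\cdots$. By (P4), there are $k$ and $v'$ with
$v\taup v'$ and $s_k\rP v'$. By Lemma~\ref{lem:closure}(ii), there is a reply
from $v$ to $s_k\step{\tau}s_{k+1}$. So the $k$-th opening has a plan, a
contradiction.

\emph{Soundness.} Define $P$ by~\eqref{eq:P}, now for the game with explicit
divergence. The proofs of (W1), (W2) and Lemma~\ref{lem:sound} do not use the
reward of D1. So $P$ is a directed bisimulation, and $s\gameed t$ implies
$s\approx t$. It remains to prove (P4), since $\approx$ is then an
$(x,y)$-generic bisimulation with explicit divergence.

Let $s_0\rP v$ and $s_0\step{\tau}s_1\step{\tau}\cdots$. From
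$\dconf{(s_0,v),(\tau,s_1),(v,\sad),*}$, let \duplicator follow a winning
strategy. \spoiler passes while a challenge is pending. When she closes the
challenge $(\tau,s_i)$, he uses S2a with $s_i\step{\tau}s_{i+1}$, which puts the
pebble where she left it. He is never stuck and never grants a $\checkmark$, so
she eventually uses D2b or D3b. This leads to some
$\sconf{(s_k,v'),\dagger,\dagger,\checkmark}$ that she wins, so $v'\rP s_k$ and
$s_k\rP v'$ by (W1) and (W2). The pebble has taken only $\tau$-steps, and at
least one, so $v\taup v'$.
\end{proof}

\section{Closing Remarks}\label{sec:closing}

We have reproved both characterisation theorems of~\cite{FKW17}. The game
supplies only a directed bisimulation, while a strategy needs related states all
along a matching path. Lemma~\ref{lem:closure} leads from the first to the
second, and generic bisimulations lie in between. What remains on the side of the
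game is to turn replies into plans, and plays into paths.

\subsection*{Future work}
We have not treated the dual game and the simulation games that are described
without proof in~\cite{FKW17}, nor divergence conditions other than the one
above, which is condition D$_4$ of~\cite{GLT09}. It would be interesting to see
how far directed bisimulations carry over to these. They may also help in
relating single-step games to apartness, as proposed in~\cite{RJB24}.

\end{document}
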